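# RENORMALIZATION OF SPIN-WAVE VELOCITIES IN GENERALIZED σ-MODELS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The continuum limit of an antiferromagnet with symmetry group $G$ is a σ-model whose spin waves have unequal velocities unless the target $G/H$ is a symmetric space. We obtain the one-loop flow of the velocities in closed form for an arbitrary target, with no assumption that they are nearly equal. On a compact target the flow obeys a maximum principle: towards the infrared the greatest velocity cannot rise and the least cannot fall. Every parity invariant one-loop fixed point is locally a product of relativistic models, and an irreducible one is relativistic to all orders of the $2+\varepsilon$ expansion. For every simple $G$ and every $H$ containing the maximal torus, the velocities merge exponentially along all critical trajectories. For chains built on a multiple of the highest root they merge with a power law whose exponent is computed.

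## 1. INTRODUCTION

At long wavelengths the $SU(2)$ antiferromagnet is described by a relativistic σ-model $^{1)}$. Randjbar-Daemi, Salam and Strathdee $^{2)}$ extended this description to an arbitrary compact group and found that relativistic invariance is usually lost. With weights $\pm\Lambda$ on the two sublattices their Lagrangian is, apart from a topological term,

$$\mathcal L=\tfrac12 g_{\mu\nu}\,\partial_t\phi^\mu\partial_t\phi^\nu-\tfrac12 k_{\mu\nu}\,\partial_i\phi^\mu\partial_i\phi^\nu \tag{1.1}$$

with $\phi\in G/H$. The spin wave belonging to the root $\alpha$ has a velocity proportional to $|\alpha\cdot\Lambda|$, and these velocities agree only on symmetric spaces. The same authors asked whether renormalization makes $k$ proportional to $g$ at a fixed point.

Several partial answers are known. Randjbar-Daemi and Strathdee $^{3)}$ set up one-loop equations on flag manifolds, exhibited a relativistic fixed point for $SU(N)/U(1)^{N-1}$ in $2+\varepsilon$ dimensions, and linearized about it for $N=3$. A similar fixed point occurs in non-collinear magnets $^{4)}$. For $SU(N)$ chains, Wamer, Lajkó, Mila and Affleck $^{5)}$ found small velocity differences to be irrelevant for $N=4,5,6$ and for equal couplings. They made numerical checks up to $N=50$ and conjectured the result for all $N$. Yan $^{6)}$ derived beta functionals for two general metrics by heat kernel methods.

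The idea that Lorentz invariance can be an infrared attractor is older $^{7)}$. In exactly $1+1$ dimensions, Sibiryakov $^{8)}$ deduced a product of conformal symmetries from isotropic scale invariance, under assumptions on the spectrum and the signal velocity.

Our purpose is to treat all compact targets, all fixed points and velocity differences of any size. Let $M$ be a compact connected target without boundary, and define

$$V=(g^{-1}k)^{1/2},\qquad h=gV .$$

The eigenvalues $v_a$ of $V$ are the velocities, and $h$ is a metric, with connection $\nabla$ and Laplacian $\Delta$. Let $2\pi\tau$ be the logarithm of the length scale. The central result is the one-loop identity

$$\left(\partial_\tau-\tfrac12\Delta\right)\operatorname{tr}V=-\sum_{a,b,c}\frac{(\nabla_cV)_{ab}^2}{v_a+v_c}, \tag{1.2}$$

written in an orthonormal eigenframe of $V$. The sum of the velocities is thus dissipated until $V$ is covariantly constant. A version of (1.2) holds for the general two-derivative model in one space dimension, including torsion and unequal left and right velocities.

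The kinematics are set out in Sec.2, and the one-loop graphs are evaluated in Sec.3. Sec.4 derives (1.2) and shows that the range of the velocities can only contract. In Sec.5 we show that the one-loop fixed points of (1.1) are exactly the Ricci solitons equipped with a parallel $V$. There are no limit cycles, and irreducible fixed points remain relativistic at every order in $\varepsilon$. In Sec.6 we return to $G/H$ and obtain an explicit rate of convergence. This answers the question of Ref.2 for all simple groups and establishes the conjecture of Ref.5. The appendix checks the result on $G/H$ by an independent computation.

We work in renormalized perturbation theory with $\hbar=1$. Power divergences are discarded, as in dimensional regularization.

## 2. THE NORMAL MODES

In one space dimension the general two-derivative Lagrangian is

$$\mathcal L=\tfrac12 g_{\mu\nu}\,\partial_t\phi^\mu\partial_t\phi^\nu+(m+B)_{\mu\nu}\,\partial_x\phi^\mu\partial_t\phi^\nu-\tfrac12k_{\mu\nu}\,\partial_x\phi^\mu\partial_x\phi^\nu . \tag{2.1}$$

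Here $g$ and $k$ are positive definite, $m$ is symmetric, $B$ is antisymmetric, and $\dim M=n$. Define

$$K(y,z)=yz\,g-(y+z)\,m-k,\qquad K(\lambda)=K(\lambda,\lambda),\qquad R(\lambda)=K(\lambda)^{-1}. \tag{2.2}$$

About a constant configuration, the inverse propagator at frequency $\lambda q$ and wave number $q$ is $q^2K(\lambda)$.

To find the modes, consider pairs $(e,p)$ consisting of a vector and a covector. The quadratic form $2e\cdot p$ has signature $(n,n)$, while $(p+me)\cdot g^{-1}(p+me)+e\cdot ke$ is positive. The two can be diagonalized together. The eigenvalue equations are

$$p_a=(\lambda_ag-m)e_a,\qquad K(\lambda_a)e_a=0 . \tag{2.3}$$

There are therefore $2n$ real velocities $\lambda_a$, with $n$ of each sign $\sigma_a$, and we can normalize so that

$$e_a\cdot p_b+e_b\cdot p_a=2\sigma_a\delta_{ab}. \tag{2.4}$$

Completeness gives

$$\sum_a\sigma_a\,e_a\otimes e_a=0,\qquad \sum_a\sigma_a\,p_a\otimes e_a=2 . \tag{2.5}$$

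Since $K(\lambda)e_a=(\lambda-\lambda_a)[(\lambda g-m)e_a+p_a]$, it follows that

$$R(\lambda)=\frac12\sum_a\frac{\sigma_a\,e_a\otimes e_a}{\lambda-\lambda_a}. \tag{2.6}$$

Write $a\in\pm$ according to the sign of $\lambda_a$. The $e_a$ of one sign are linearly independent, because $e\cdot p$ is definite on the span of the corresponding pairs. By (2.5), each of the two sets is an orthonormal frame of the same metric,

$$h^{-1}=\sum_{a\in+}e_a\otimes e_a=\sum_{c\in-}e_c\otimes e_c . \tag{2.7}$$

Define $h$-symmetric endomorphisms $V_\pm$ by $V_\pm e_a=\lambda_ae_a$ for $a\in\pm$. The tensors $h^{-1}$ and $V_\pm h^{-1}$ are contour integrals of $R$ and $\lambda R$, so they are smooth even where velocities coincide.

By (2.4), the symmetric part of $gV_\pm-m$ is $\pm h$. By (2.5), the two matrices differ by $2h$. They therefore have the same antisymmetric part $\beta$, and

$$p_a=(\sigma_ah+\beta)\,e_a . \tag{2.8}$$

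When $m=0$ one has $V_\pm=\pm V$, $h=gV$ and $\beta=0$.

Let $\nabla$ be the Levi-Civita connection of $h$. We shall need the two metric connections

$$h(X,\nabla^\pm_ZY)=h(X,\nabla_ZY)\pm\tfrac12\,d(B+\beta)(X,Y,Z), \tag{2.9}$$

where $(dB)_{\mu\nu\rho}=\partial_\mu B_{\nu\rho}+\text{cyclic}$. The pairs $(e,p)$, and their relation to connections with skew torsion, are familiar from the duality symmetric treatment of relativistic models $^{9)}$.

## 3. THE ONE-LOOP FLOW

The logarithmic divergence is local and has the form (2.1). The running of $g,m,k$ at a point of $M$ can therefore be read from the two-point function about that point. We first use a linear splitting of the field in a coordinate chart.

The logarithm comes from the part of the integrand that is homogeneous of degree $-2$ in the loop momentum $(\omega,q)=q(y,1)$. This part is $q^{-2}I(y)$, where $I$ has poles only at the $\lambda_a$ and is $O(y^{-2})$ at infinity. Rotate $\omega$ to the imaginary axis, close the contour, and integrate $|q|$ over a shell of logarithmic width $2\pi\tau$. The result is the rule

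$$i\int\frac{d\omega\,dq}{(2\pi)^2}\,\frac{I(y)}{q^2}=2\tau\oint_+dy\;I(y). \tag{3.1}$$

Here $\oint_\pm$ encloses the velocities of one sign and includes the factor $1/2\pi i$. In particular, the fluctuations have covariance $\tau h^{\mu\nu}$.

Take the external momentum to be $(\lambda,1)$, with $\lambda$ outside the contours. The tadpole has a part of degree $-2$ only when both derivatives act on external legs. Its contribution to $K(\lambda)$ is

$$\tfrac12\tau\,h^{\alpha\beta}\partial_\alpha\partial_\beta K(\lambda). \tag{3.2}$$

Consider next the cubic vertex, with momenta $q_1(\lambda,1)$, $q_2(y,1)$, $q_3(z,1)$. The term in which the first leg carries no derivative is

$$-q_2q_3\,\partial_\mu\left[K(y,z)+(y-z)B\right]_{\nu\rho}.$$

Momentum conservation makes $q_2q_3(y-z)$ invariant under cyclic permutations. The whole vertex is therefore $-q_2q_3(y-z)F$, where

$$F_{\mu\nu\rho}(\lambda,y,z)=\frac{\partial_\mu K_{\nu\rho}(y,z)}{y-z}+\frac{\partial_\nu K_{\rho\mu}(z,\lambda)}{z-\lambda}+\frac{\partial_\rho K_{\mu\nu}(\lambda,y)}{\lambda-y}+(dB)_{\mu\nu\rho}. \tag{3.3}$$

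In the effective action $\frac i2\operatorname{Tr}\log S''$, the graph with two cubic vertices contributes $-\frac i2\int d\omega\,dq/(2\pi)^2$ of $(y-z)^2\,\Xi$, where

$$\Xi_{\mu\mu'}=F_{\mu\nu\rho}\,F_{\mu'\nu'\rho'}\,R^{\nu\nu'}(y)\,R^{\rho\rho'}(z).$$

With $q_1=1$ and $q_2=q$, momentum conservation gives $q=(z-\lambda)/(y-z)$. The coefficient of $q^{-2}$ at fixed $y$ is extracted by integrating against $q\,dq/2\pi i$ on a large circle. This circle maps to a small clockwise circle about $z=y$, and $dq=(y-\lambda)\,dz/(y-z)^2$. By (3.1), the graph contributes $\tau J$, where

$$J=\oint_+dy\;\operatorname*{Res}_{z=y}\Omega,\qquad \Omega(y,z)=\frac{(y-\lambda)(z-\lambda)}{y-z}\;\Xi . \tag{3.4}$$

The function $\Omega$ is antisymmetric in $y,z$ and is $O(z^{-2})$ at infinity. Its residues in $z$ sum to zero, so

$$J=-\oint_+dy\operatorname*{Res}_{z=\lambda}\Omega-\oint_+dy\oint_-dz\;\Omega-A,$$

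where $A=\oint_+dy\oint_+dz\,\Omega$ with the $z$ contour inside the $y$ contour. Interchanging these two contours turns $A$ into $A+J$. By antisymmetry it also turns $A$ into $-A$. Hence $A=-J/2$ and

$$J=-2\oint_+dy\operatorname*{Res}_{z=\lambda}\Omega-2\oint_+dy\oint_-dz\;\Omega .$$

Only simple poles remain. The pole at $z=\lambda$ comes from the square of the second term of (3.3), and the others are given by (2.6). Adding (3.2), we obtain

$$\partial_\tau K=\tfrac12h^{\alpha\beta}\partial_\alpha\partial_\beta K-h^{\alpha\beta}\,\partial_\alpha K\,R\,\partial_\beta K+\frac12\sum_{b\in+,\;c\in-}\frac{(\lambda-\lambda_b)(\lambda-\lambda_c)}{\lambda_b-\lambda_c}\,F_{bc}\otimes F_{bc}. \tag{3.5}$$

Here $K$ and $R$ are evaluated at $\lambda$, and $(F_{bc})_\mu=F_{\mu\nu\rho}(\lambda,\lambda_b,\lambda_c)\,e_b^\nu e_c^\rho$. By its construction the right side is a quadratic polynomial in $\lambda$. Its coefficients give the running of $g$, $m$ and $k$.

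To make the flow covariant, use normal coordinates of $h$ for the fluctuation $\xi$. This adds $-\frac12\Gamma^\mu_{\alpha\beta}\xi^\alpha\xi^\beta$ to the field. At one loop its only effect is to subtract $\frac12L_WK$ from (3.5), where $W^\mu=h^{\alpha\beta}\Gamma^\mu_{\alpha\beta}$ and $L$ is the Lie derivative. In the equation for a scalar, $h^{\alpha\beta}\partial_\alpha\partial_\beta$ is thereby replaced with $\Delta$.

As a check, put $k=g$ and $m=0$. Then $K=(\lambda^2-1)g$ and $F_{\mu\nu\rho}(\lambda,1,-1)=2\Gamma_{\mu,\nu\rho}+(dB)_{\mu\nu\rho}$. The covariant flow becomes $\partial_\tau g=-\mathrm{Ric}+\frac14(dB)^2$, which is the known result $^{10)}$.

The running of $B$ will not be needed, since the arguments below hold for any smooth $B(\tau)$.

For the models (1.1), parity preserves $m=B=0$, and the system is closed. If normal coordinates of a fixed metric are used for the fluctuation, its principal part is $\frac12h^{\alpha\beta}\partial_\alpha\partial_\beta$ acting separately on $g$ and $k$. It is then strictly parabolic, as in DeTurck's form of the Ricci flow $^{11)}$. Solutions exist for a short interval, are unique, and depend continuously on the initial data. In $1+\varepsilon$ space dimensions one adds $2\pi\varepsilon K$ to the right side of (3.5). This term does not move the zeros of $\det K$.

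## 4. THE MAXIMUM PRINCIPLE

Suppose first that the velocities are distinct at the point considered. Fix $a\in+$, put $\lambda=\lambda_a+s$, and contract (3.5) on both sides with $e_a$. For $c\in-$, let $\partial_c$ be the derivative along $e_c$, held constant in the chart. Write

$$R=\frac{e_a\otimes e_a}{2s}+R_0+O(s),\qquad e_a\cdot\partial_cK(\lambda)\,e_a=d_c+s\,d_c'+O(s^2),$$

and set $r_c=e_a\cdot\partial_cK\,R_0\,\partial_cK\,e_a$ at $s=0$.

Under a variation of $K$, the root $\lambda_a$ moves by $-\operatorname{Res}\operatorname{tr}\log(1+R\,\delta K)$. Expansion to second order gives

$$e_a\cdot\partial_\tau K(\lambda_a)\,e_a=-2\partial_\tau\lambda_a,\qquad d_c=-2\partial_c\lambda_a,$$

$$\partial_c^2\lambda_a=-\tfrac12e_a\cdot\partial_c^2K\,e_a+\tfrac12d_cd_c'+r_c .$$

We also have $e_a\cdot\partial_cK\,R\,\partial_cK\,e_a=d_c^2/2s+d_cd'_c+r_c+O(s)$. By (2.7), the first two terms of (3.5) therefore contribute

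$$-\sum_c\left[\partial_c^2\lambda_a+\frac{d_c^2}{2s}+\frac12d_cd_c'\right]+O(s). \tag{4.1}$$

In the terms with $b=a$, the first two fractions of (3.3) cancel at $s=0$. This leaves $e_a\cdot F_{ac}=d_c/s+d_c'/2+O(s)$, so these terms contribute

$$\sum_c\left[\frac{d_c^2}{2s}+\frac12d_cd_c'+\frac{d_c^2}{2(\lambda_a-\lambda_c)}\right]+O(s). \tag{4.2}$$

The poles and the terms in $d_c'$ cancel between (4.1) and (4.2).

For $b\ne a$ we need the vertex with all three legs on shell. Differentiate the identity $K(\lambda,\lambda_b)e_b=(\lambda-\lambda_b)p_b$ at fixed $\lambda$, then put $\lambda=\lambda_a$ and contract with $e_a$. The terms in $\partial\lambda_b$ cancel by (2.4). Thus, for any two distinct modes,

$$\frac{e_a\cdot(\partial K)(\lambda_a,\lambda_b)\,e_b}{\lambda_a-\lambda_b}=e_a\cdot\partial p_b+p_a\cdot\partial e_b .$$

In the cyclic sum (3.3) we may replace $\partial$ by $\nabla$ on the right, since the Christoffel symbols cancel. By (2.8),

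$$e_a\cdot\nabla p_b+p_a\cdot\nabla e_b=(\sigma_a+\sigma_b)\,h(e_a,\nabla e_b)+(\nabla\beta)(e_a,e_b).$$

For $a,b\in+$ and $c\in-$ it follows that

$$e_a\cdot F_{bc}(\lambda_a)=2\omega_{abc},\qquad\omega_{abc}=h(e_a,\nabla^+_ce_b)=-\omega_{bac}. \tag{4.3}$$

Collecting (4.1)–(4.3) and passing to the covariant flow, we find

$$\left(\partial_\tau-\tfrac12\Delta\right)\lambda_a=\sum_{b\in+,\;c\in-}\omega_{abc}^2\,\frac{\lambda_a-\lambda_c}{\lambda_b-\lambda_c}\,(\lambda_b-\lambda_a)-\sum_{c\in-}\frac{(\partial_c\lambda_a)^2}{\lambda_a-\lambda_c}. \tag{4.4}$$

Each velocity is drawn towards the others of the same sign, with non-negative weights.

Now let $\Phi$ be a smooth function and put $\psi_c(\lambda)=(\lambda-\lambda_c)^2\,\Phi'(\lambda)$. Multiply (4.4) by $\Phi'(\lambda_a)$, sum over $a$, and symmetrize in $a,b$. The components of $\nabla_c^+V_+$ are $\partial_c\lambda_a$ on the diagonal and $(\lambda_b-\lambda_a)\omega_{abc}$ off it. Hence

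$$\left(\partial_\tau-\tfrac12\Delta\right)\operatorname{tr}\Phi(V_+)=-\frac12\sum_{a,b\in+,\;c\in-}\frac{\psi_c(\lambda_a)-\psi_c(\lambda_b)}{\lambda_a-\lambda_b}\;\frac{(\nabla_c^+V_+)_{ab}^2}{(\lambda_a-\lambda_c)(\lambda_b-\lambda_c)}, \tag{4.5}$$

where the first quotient means $\psi_c'(\lambda_a)$ when $\lambda_a=\lambda_b$.

Both sides of (4.5) are continuous in the couplings and their first two derivatives at a point. Couplings with distinct velocities are dense, so (4.5) holds without restriction. Reflection of $x$ gives the same identity for $-V_-$ with $\nabla^-$. The choice $\Phi=\lambda$ and $m=B=0$ gives (1.2).

For $\Phi=\lambda^p$ with $|p|\ge1$ one has $\psi_c'>0$ on $\lambda>0$. This is immediate for $p\ge1$. For $p\le-1$ it follows from $\psi_c=p\lambda^{p+1}(1+|\lambda_c|/\lambda)^2$. The right side of (4.5) is then negative unless $\nabla^+V_+=0$.

We use the parabolic maximum principle $^{12)}$ in the following form. If $(\partial_\tau-\frac12\Delta)u\le0$ on a compact connected manifold, then $\max u$ does not increase. If $\max u$ is the same at two values of $\tau$, then $u$ is constant between them. Applying this to $\operatorname{tr}V_+^p$, and also letting $p\to\pm\infty$, gives the following result.

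*Along every smooth one-loop trajectory of (2.1), $\max_M\operatorname{tr}V_+^p$ is non-increasing for each $|p|\ge1$. The greatest positive velocity on $M$ cannot increase and the least cannot decrease. If $\max_M\operatorname{tr}V_+$ is the same at two scales, then $\nabla^+V_+=0$ at all scales between them. The same statements hold for $-V_-$ and $\nabla^-$.*

## 5. FIXED POINTS

Call a trajectory recurrent if its couplings at two scales agree up to a diffeomorphism of $M$, an overall constant factor, and a change in the unit of time. This includes fixed points and limit cycles with any dynamical exponent.

The change of unit multiplies all velocities by some $\kappa>0$. It multiplies $\max\operatorname{tr}V_+$ by $\kappa$ and $\max\operatorname{tr}V_+^{-1}$ by $1/\kappa$. Neither quantity can increase, so $\kappa=1$. The result of Sec.4 then gives

$$\nabla^+V_+=0,\qquad\nabla^-V_-=0 . \tag{5.1}$$

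If both connections have irreducible holonomy, $V_\pm$ are constants $c_\pm$. Then $K=(\lambda-c_+)(\lambda-c_-)g$, and the model is relativistic after a linear change of $t$ and $x$.

For the models (1.1), condition (5.1) reads $\nabla V=0$. The eigenvalues of $V$ are constant and its eigenspaces are parallel. By the local de Rham theorem $^{13)}$, $h$ is locally a product along these eigenspaces. On each factor $g=h/v$ and $k=vh$, so the theory is locally a sum of relativistic models. Conversely, whenever $\nabla V=0$ the flow reduces to

$$\partial_\tau V=0,\qquad\partial_\tau h=2\pi\varepsilon h-\mathrm{Ric}(h).$$

Perelman $^{14)}$ proved that a Ricci flow on a compact manifold which recurs up to diffeomorphism and scale is a gradient soliton. We therefore have a classification.

*On a compact target, the one-loop fixed points of (1.1) are exactly the fixed points $h$ of the relativistic flow, equipped with a positive symmetric parallel $V$. Their dynamical exponent is 1, and there are no limit cycles. If $h$ has irreducible holonomy, then $k=c^2g$ with $c$ constant.*

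Irreducibility is needed, since decoupled models can have different velocities.

The last statement extends to all orders. We use the usual properties of minimal subtraction. The $L$-loop term in the running of $V$ is a local covariant expression, smooth in $V$ and homogeneous of degree $-L$ in $h$. It vanishes for every $h$ when $V$ is a constant multiple of the identity, because the model and the regulator are then Lorentz invariant.

A fixed point of the $\varepsilon$ expansion is a formal solution $h=\varepsilon^{-1}(h_0+\varepsilon h_1+\dots)$, $V=V_0+\varepsilon V_1+\dots$ of the fixed point equations. The equation for $V$ is

$$\partial_\tau V+L_YV=\eta V, \tag{5.2}$$

where $Y=\varepsilon Y_0+\dots$ is a vector field and $\eta=O(\varepsilon)$ is a constant. Let $h_0$ be irreducible, so that $V_0=c$.

Suppose that $V=c(\varepsilon)+\varepsilon^jP+\dots$ with $j\ge1$ and $c(\varepsilon)$ a constant. The left side of (5.2) begins at order $\varepsilon^{j+1}$, so $\eta=\varepsilon^{j+1}\eta_0+\dots$ and

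$$\mathcal DP+L_{Y_0}P=\eta_0c . \tag{5.3}$$

Here $\mathcal D$ is the linearized one-loop operator at $(h_0,c)$. Expanding (4.5) with $\Phi=\lambda$ and with $\Phi=(\lambda-c)^2$ gives

$$\operatorname{tr}\mathcal DP=\tfrac12\Delta\operatorname{tr}P,\qquad2\operatorname{tr}(P\,\mathcal DP)=\tfrac12\Delta\operatorname{tr}P^2-|\nabla P|^2 .$$

The trace of (5.3), evaluated at a maximum and at a minimum of $\operatorname{tr}P$, shows that $\eta_0=0$. Contraction of (5.3) with $2P$ then gives

$$\left(\tfrac12\Delta+Y_0\right)\operatorname{tr}P^2=|\nabla P|^2 .$$

By the strong maximum principle $\operatorname{tr}P^2$ is constant, so $\nabla P=0$. Thus $P$ is a constant multiple of the identity and can be absorbed in $c(\varepsilon)$. Induction on $j$ completes the argument.

*Every fixed point of the $\varepsilon$ expansion with irreducible $h_0$ is relativistic to all orders.*

When the model has a symmetry group, it is enough that every invariant symmetric parallel endomorphism be a multiple of the identity.

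## 6. GENERALIZED ANTIFERROMAGNETS

Let $G$ be compact and simple, and let $H$ contain the maximal torus. Write $\mathfrak g=\mathfrak h\oplus\mathfrak m$. The space $\mathfrak m$ splits into $s$ irreducible modules $\mathfrak m_I$ of dimensions $d_I$. These contain different roots and so are inequivalent. Relative to minus the Killing form, the invariant couplings are therefore

$$g_I=h_I/v_I,\qquad k_I=h_Iv_I .$$

The bare values found in Ref.2 are $h_I\propto v_I\propto|\alpha\cdot\Lambda|$.

Let $f_{ijl}$ be the structure constants in an adapted orthonormal basis. Following Ref.15, let $[IJL]$ be the sum of $f_{ijl}^2$ over three modules. The Koszul formula gives

$$\omega_{ijl}=\pm\frac{f_{ijl}\,(h_I+h_J-h_L)}{2\sqrt{h_Ih_Jh_L}} .$$

Since $\Phi$ in (4.5) is arbitrary, that identity determines each $\partial_\tau v_I$ when the $v_I$ are distinct. By continuity, in all cases,

$$d_I\,\partial_\tau v_I=\sum_{J,L}w_{IJL}\,\frac{v_I+v_L}{v_J+v_L}\,(v_J-v_I),\qquad w_{IJL}=[IJL]\,\frac{(h_I+h_J-h_L)^2}{4h_Ih_Jh_L}. \tag{6.1}$$

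Some weights can vanish, and they do for the bare values. Enough of them always remain. Let $c_0$ be the least non-zero $[IJL]$, and put $\mu=h_{\min}/h_{\max}^2$. In a triple with $[IJL]\ne0$, let $h_I$ be the largest coupling. Then $h_I+h_J-h_L\ge h_J$, and likewise with $J,L$ exchanged. Hence

$$w_{IJL}\ge c_0\mu/4,\qquad w_{ILJ}\ge c_0\mu/4 . \tag{6.2}$$

The links $IJ$ and $IL$ obtained in this way connect all the modules. Otherwise $\mathfrak m=\mathfrak m'\oplus\mathfrak m''$, with no non-zero triple meeting both parts. Then $[\mathfrak m',\mathfrak m'']$ is orthogonal to $\mathfrak m$. It is also orthogonal to $\mathfrak h$, since $[\mathfrak h,\mathfrak m']\subset\mathfrak m'$, and so it vanishes. The subalgebra generated by $\mathfrak m'$ would be an ideal commuting with $\mathfrak m''$, which is impossible for simple $G$.

Two consequences follow at once. An invariant symmetric parallel endomorphism is a multiple of the identity, so by Sec.5 *all invariant fixed points on $G/H$ are relativistic to all orders in $\varepsilon$.* Also, the linearization of (6.1) at equal velocities is minus the Laplacian of a connected weighted graph. All velocity differences therefore have strictly positive decay rates, whatever the $h_I$.

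To treat differences of any size, put $\delta=v_{\max}-v_{\min}$. A path of fewer than $s$ links joins the two extreme velocities. From (1.2), (6.2) and the Cauchy–Schwarz inequality,

$$\partial_\tau\operatorname{tr}V=-\sum_{I,J,L}w_{IJL}\frac{(v_I-v_J)^2}{v_I+v_L}\le-\frac{c_0\mu\,\delta^2}{4s\,v_{\max}} .$$

Define

$$E=\frac{\operatorname{tr}V\,\operatorname{tr}V^{-1}}{n^2}-1=\frac1{2n^2}\sum_{i,j}\frac{(v_i-v_j)^2}{v_iv_j},\qquad\text{so that}\qquad\frac{\delta^2}{n^2v_{\max}^2}\le E\le\frac{\delta^2}{2v_{\min}^2}.$$

By Sec.4, neither $\operatorname{tr}V^{-1}$ nor $v_{\max}/v_{\min}$ increases. Let $\rho_0$ be the initial value of this ratio. Then $\partial_\tau E\le-2\gamma\mu E$ with $\gamma=c_0/(4sn\rho_0^2)$, and therefore

$$\delta(\tau)\le n\rho_0\,\delta(0)\,\exp\left(-\gamma\int_0^\tau\frac{h_{\min}}{h_{\max}^2}\,d\tau'\right). \tag{6.3}$$

On a critical trajectory in $2+\varepsilon$ dimensions, meaning one on which the $h_I$ stay bounded away from $0$ and $\infty$, the velocities thus merge exponentially from any initial values.

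For $\varepsilon=0$, suppose that all the $h_I$ vanish at $\tau_*$ with bounded ratios. By (A.4) their derivatives are bounded, so $h_{\max}=O(\tau_*-\tau)$. The integral in (6.3) diverges and the velocities again merge.

The chains of Ref.5 also carry an invariant two-form, with a coefficient $b_\alpha$ on each root plane of the full flag manifold. In complex coordinates on the planes $\alpha,\alpha',\alpha+\alpha'$, the structure constants are the real part of a multiple of $z_\alpha z_{\alpha'}\bar z_{\alpha+\alpha'}$. The form $dB$ is $\pm(b_\alpha+b_{\alpha'}-b_{\alpha+\alpha'})$ times the imaginary part. The real and imaginary parts are orthogonal and have equal norms. Hence the only change in (6.1) is that $(b_\alpha+b_{\alpha'}-b_{\alpha+\alpha'})^2$ is added to $(h_I+h_J-h_L)^2$. The change is the same for $V_+$ and $-V_-$, so $m$ stays zero. All the bounds remain valid, and the conjecture of Ref.5 follows for every $N$, without the restriction to small differences.

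Eq.(6.1) differs from Eq.(6.22) of Ref.5. Up to normalization, the latter is what one obtains from the first term of (A.2) alone, whereas the second term is needed even to recover the Ricci flow. The conjecture holds for that equation too. After multiplication by $h_I^2$, its linearization is again a connected graph Laplacian.

To illustrate, consider the chains of Ref.2 with $\Lambda=p\theta$, where $\theta$ is the highest root. Let $N\ge3$ be the dual Coxeter number of $G$. The roots with $\alpha\cdot\theta^\vee=\pm1$ and $\pm2$ span spaces $\mathfrak m_1$ and $\mathfrak m_2$ of dimensions $4(N-2)$ and $2$. For $SU(N)$ the first consists of two modules exchanged by an automorphism, and their couplings stay equal. The Casimir of $\mathfrak h$ on $\mathfrak m_2$ is $|\theta|^2=1/N$, which gives $[112]=2(N-2)/N$.

Put $r=h_2/h_1$, $\rho=v_2/v_1$ and $C=\frac12(\rho+\rho^{-1})$. Let a prime denote $d/du$, where $du=d\tau/h_1$. With $\varepsilon=0$, Eqs.(6.1) and (A.4) become

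$$\begin{aligned}(\log h_1)'&=-\frac12+\frac r{4N},\\ r'&=\frac{(2-r)\,[(N-1)r-2]-(N-2)(C-1)\,r^2}{4N},\\ \rho'&=-\frac{r(\rho-1)}{8N}\left[(N-2)(\rho+1)+\frac{2\rho}{\rho+1}\right].\end{aligned} \tag{6.4}$$

The bare values are $r=\rho=2$. Since $\rho$ decreases and stays above 1, we have $1<C<5/4$ for $u>0$. Then $r'<0$ at $r=2$, while $r'>(N-3)/9N\ge0$ at $r=4/3$. Thus $r$ remains in $[4/3,2]$.

It follows that $\rho\to1$ exponentially in $u$, and the second equation then gives $r\to2$ exponentially. The logarithmic derivatives of $\rho-1$ and $h_1$ approach $-(2N-3)/4N$ and $-(N-1)/2N$, with integrable errors. Hence

$$\frac{v_2}{v_1}-1\sim\text{const}\cdot\left(\frac{h_1(\tau)}{h_1(0)}\right)^{\frac{2N-3}{2N-2}}. \tag{6.5}$$

Since $h_1(0)\propto p$, the one-loop mismatch at the onset of strong coupling is of order $p^{-(2N-3)/(2N-2)}$. The classical velocities differed by a factor of two.

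The same equations show that a condition on the ratios of the $h_I$ is needed. If initially $r\le1/N$, then $r'\le-1/2N$. In that case $h_2$ vanishes at finite $u$, while $\rho$ is still different from 1.

## 7. OUTLOOK

Classically, the antiferromagnets of Ref.2 are relativistic only on symmetric spaces. We have shown that this restriction disappears at criticality, for every simple group and at every order of the $\varepsilon$ expansion. The mechanism does not depend on homogeneity. It is the identity (4.5), which holds on any target.

The results are perturbative. The monotonicity is a one-loop statement, although it is exact in the velocities. The statement about fixed points concerns formal power series. In one space dimension some couplings can become strong before the velocities have merged, and our method does not follow the theory beyond that scale.

It would be useful to complete (3.5) with the equation for $B$. The solutions of (5.1) with torsion and reducible holonomy could then be tested as fixed points.

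## APPENDIX  DIRECT COMPUTATION ON $G/H$

One-loop equations on flag manifolds were first given in Ref.3. We derive the form needed here without using Secs.2–4.

Write the Euclidean Lagrangian as $\frac12\sum_iG_i(j^i,j^i)$, where $j=U^{-1}dU$ and $U\in G$ represents the coset. The $G_i=\operatorname{diag}(g_i,k_i)$ are quadratic forms on spacetime covectors, and $G_i=0$ on $\mathfrak h$.

Under $U\to Ue^\xi$ with $\xi\in\mathfrak m$, the current becomes $j+D\xi+\frac12[D\xi,\xi]+\dots$, where $D\xi=d\xi+[j,\xi]$. Take the classical solution in which one component $j^i$ equals a constant covector $a$ and the others vanish. After an integration by parts, the quadratic Lagrangian is

$$\frac12\sum_{l\in\mathfrak m}G_l(d\xi_l,d\xi_l)+\frac12\sum_{j,l\in\mathfrak m}f_{ijl}\,\xi_j\,(G_j+G_l-G_i)(a,d\xi_l)+\frac12\sum_{l\in\mathfrak g}(G_l-G_i)(a,a)\Big(\sum_{j\in\mathfrak m}f_{ijl}\xi_j\Big)^2 . \tag{A.1}$$

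Expansion of $\frac12\operatorname{Tr}\log$ to second order in $a$ gives

$$\partial_\tau G_i(a,a)=\left\langle\sum_{j\in\mathfrak m,\,l\in\mathfrak g}f_{ijl}^2\frac{(G_l-G_i)(a,a)}{G_j(p,p)}-\frac12\sum_{j,l\in\mathfrak m}f_{ijl}^2\frac{[(G_j+G_l-G_i)(a,p)]^2}{G_j(p,p)\,G_l(p,p)}\right\rangle, \tag{A.2}$$

where $p=(\omega,q)$ is averaged over the unit circle. The averages needed are

$$\left\langle\frac1{G_j}\right\rangle=\frac1{h_j},\qquad\left\langle\frac{q^2}{G_jG_l}\right\rangle=\frac1{h_jh_l(v_j+v_l)} .$$

Let $c_i=\frac12-\frac12\sum_{j,l\in\mathfrak m}f_{ijl}^2$, which is the Casimir of $\mathfrak h$, and put $\zeta=h_j-h_l$. Taking $a$ along $x$ and symmetrizing in $j,l$, we find

$$\partial_\tau k_i=-c_iv_i+\sum_{j,l\in\mathfrak m}f_{ijl}^2\,\frac{(v_j\zeta-k_i)(v_l\zeta+k_i)}{2h_jh_l(v_j+v_l)} . \tag{A.3}$$

The equation for $g_i$ follows on replacing every $v$ by $1/v$. The sum and difference of the two logarithmic derivatives give

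$$\partial_\tau h_i=-c_i+\sum_{j,l\in\mathfrak m}f_{ijl}^2\,\frac{\zeta^2-h_i^2}{4h_jh_l}\;\frac{v_i^2+v_jv_l}{v_i(v_j+v_l)}, \tag{A.4}$$

$$\partial_\tau v_i=\sum_{j,l\in\mathfrak m}f_{ijl}^2\,\frac{(\zeta^2+h_i^2)(v_jv_l-v_i^2)+2\zeta h_iv_i(v_j-v_l)}{4h_ih_jh_l(v_j+v_l)} . \tag{A.5}$$

The numerator in (A.5) is the part of $(h_i+\zeta)^2(v_i+v_l)(v_j-v_i)$ that is symmetric in $j,l$. Thus (A.5) coincides with (6.1). At equal velocities, the right side of (A.4) is minus the Ricci tensor of the invariant metric.

## REFERENCES

1) F.D.M. Haldane, Phys. Lett. **93A**, 464 (1983); I. Affleck, Nucl. Phys. **B257**, 397 (1985).

2) S. Randjbar-Daemi, A. Salam and J. Strathdee, *Generalized spin systems and σ-models*, IC/92/294; Phys. Rev. **B48**, 3190 (1993).

3) S. Randjbar-Daemi and J. Strathdee, *The renormalization group for flag manifolds*, hep-th/9211086. See also *Aspects of σ models*, hep-th/9401034.

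4) P. Azaria, B. Delamotte and D. Mouhanna, Phys. Rev. Lett. **68**, 1762 (1992).

5) K. Wamer, M. Lajkó, F. Mila and I. Affleck, *Generalization of the Haldane conjecture to SU(n) chains*, arXiv:1910.08196, Sec.VI. For a review see I. Affleck, D. Bykov and K. Wamer, arXiv:2101.11638.

6) Z. Yan, *Strings in bimetric spacetimes*, arXiv:2105.00011.

7) S. Chadha and H.B. Nielsen, Nucl. Phys. **B217**, 125 (1983).

8) S. Sibiryakov, *From scale invariance to Lorentz symmetry*, arXiv:1403.4742.

9) A.A. Tseytlin, Phys. Lett. **B242**, 163 (1990); N. Hitchin, Asian J. Math. **10**, 541 (2006). For renormalization with on-shell Lorentz invariance imposed, see K. Sfetsos, K. Siampos and D.C. Thompson, arXiv:0910.1345.

10) D. Friedan, Ann. Phys. **163**, 318 (1985); E. Braaten, T. Curtright and C. Zachos, Nucl. Phys. **B260**, 630 (1985).

11) R.S. Hamilton, J. Diff. Geom. **17**, 255 (1982); D. DeTurck, J. Diff. Geom. **18**, 157 (1983).

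12) M.H. Protter and H.F. Weinberger, *Maximum Principles in Differential Equations* (Prentice-Hall, 1967).

13) A.L. Besse, *Einstein Manifolds* (Springer, 1987), Chap.10.

14) G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, math/0211159, Secs.2–3.

15) M. Wang and W. Ziller, Invent. Math. **84**, 177 (1986).
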